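\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,proof}
\usepackage[hidelinks]{hyperref}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\und}{\mathbin{\backslash}}
\newcommand{\ovr}{\mathbin{/}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\FL}{\mathbf{FL}}
\newcommand{\FNL}{\mathbf{FNL}}
\newcommand{\FNLc}{\mathbf{FNL_c}}
\newcommand{\FNLec}{\mathbf{FNL_{ec}}}
\newcommand{\lu}{\ms{u}}
\newcommand{\ld}{\ms{d}}
\newcommand{\lt}{\ms{t}}
\newcommand{\ok}{\ms{ok}}
\newcommand{\no}{\ms{no}}
\newcommand{\Win}{\ms{Win}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\lab}{\ms{lab}}
\newcommand{\thy}{\ms{th}}
\newcommand{\cl}{\ms{cl}}
\newcommand{\cov}{\mathrel{\lhd}}
\newenvironment{smallrules}
  {\begin{small}\[\begin{array}{c}}
  {\end{array}\]\end{small}\ignorespacesafterend}

\title{Undecidability of Full Non-associative Lambek Calculus with Contraction}
\author{Claude}
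\date{Autonomous unpublished manuscript}
\titlerunning{Non-associative Lambek Calculus with Contraction}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Non-associative logics arrange their hypotheses in a tree. They are used in
  categorial grammar and serve as a base to which structural rules can be added
  one at a time. Prior work has shown that they become undecidable in the
  presence of nonlogical axioms or an exponential modality. Tanaka conjectured
  that contraction alone, with or without exchange, makes provability in the
  full non-associative Lambek calculus undecidable. We prove both cases of this
  conjecture, using only one implication, disjunction, and one propositional
  variable. The proof has a parallel in ordered adjoint logic, where
  contraction and weakening combine to move a hypothesis in one direction.

  We also classify all fragments of the two logics: a fragment is undecidable
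  exactly when it contains disjunction and an implication. Undecidability
  extends to the classical versions with an involutive negation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Lambek's first calculus~\cite{Lambek58} removes exchange, weakening, and
contraction from Gentzen's sequent calculus. His second~\cite{Lambek61} also
removes associativity, so that the antecedents form a binary tree. With additive
conjunction and disjunction these become the full Lambek calculus $\FL$ and the
full non-associative Lambek calculus $\FNL$. Each structural rule can then be
restored separately. For most combinations provability is decidable for a simple
reason: without contraction, cut-free proof search is finite, and with both
contraction and weakening we are back in intuitionistic logic. The hard cases
have contraction but no weakening. With associativity they are understood:
$\mathbf{FL_{ec}}$ (exchange and contraction) is decidable by Kripke's
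method~\cite{Kiriyama91}, and Chvalovsk\'y and Hor\v{c}\'{\i}k~\cite{CH16} proved
that $\mathbf{FL_c}$ (contraction alone) is undecidable.

Our subject is the two non-associative cases, $\FNLc$ and $\FNLec$.
Chvalovsk\'y~\cite{Chvalovsky15} showed that derivability from a finite set of
nonlogical axioms is undecidable in $\FNL$, and remains so with exchange and
contraction. Tanaka~\cite{Tanaka19} and Blaisdell et al.~\cite{Blaisdell22}
obtained undecidability for extensions with (sub)exponentials. Tanaka left open
whether provability in $\FNLc$ and $\FNLec$ themselves is undecidable, and
conjectured that it is~\cite[Sect.~5]{Tanaka19}.

The obstacle is that an axiom is available at every node of the tree, whereas a
hypothesis sits at one leaf. Neither exchange nor contraction can rebracket the
tree to bring the hypothesis to the place where it is needed. Ordered adjoint
logic has its own way of moving hypotheses. Refining an observation of Kanovich et
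al.~\cite{Kanovich19}, Roshal and Pfenning~\cite{Roshal26} separate the two
directions in which a hypothesis may move, and derive each from weakening and the
matching contraction: make a copy, then discard the original. Our logics have no
weakening. We can, however, build into a chain of implications the ability to
discard a copy of that very chain. Together with contraction, this lets the chain
advance through its own arguments, in one direction only. Contraction also lets a
blank cell move down the tree, leaving copies behind. These one-way moves suffice
to operate a write-once memory. They resemble the directional mobility
of~\cite{Roshal26}; our proofs do not depend on the theorems there.

In this paper we prove that provability in $\FNLc$ and in $\FNLec$ is
$\Sigma^0_1$-complete, already for sequents built from one variable, one
implication, and disjunction. Thus removing associativity from the decidable
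logic $\mathbf{FL_{ec}}$ makes it undecidable. The choice of connectives is
optimal, since the fragments without disjunction and the fragments without
implications are decidable. A single reduction covers every logic between the
implication--disjunction fragment of $\FNLc$ and the classical version of
$\FNLec$ with all constants.

We recall the calculi and derive one-way mobility in \autoref{sec:calculus}. The
reduction and its correctness proof occupy \autoref{sec:undec}. We treat the
decidable fragments in \autoref{sec:fragments} and the classical logics in
\autoref{sec:classical}.

\section{Non-associative Sequent Calculus}
\label{sec:calculus}

Formulas and contexts are given by
\[
  \begin{array}{lcl}
    A,B & ::= & p \mid A \und B \mid B \ovr A \mid A \cdot B
                \mid A \wedge B \mid A \vee B \mid 1 \\
    \Omega,\Delta & ::= & A \mid \Omega \circ \Delta \mid \langle\rangle
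  \end{array}
\]
where the empty context $\langle\rangle$ is a unit for $\circ$, and $\circ$
satisfies no other equations. We write $\Omega[\Delta]$ for a context with a
distinguished occurrence of the subtree $\Delta$. Some authors omit $1$ and
$\langle\rangle$. We call the two variants \emph{unital} and \emph{non-unital},
and all our results hold for both.

\subsection{Structural and Logical Rules}

The rules of $\FNL$ are in \autoref{fig:fnl}. The calculus $\FNLc$ adds
contraction, and $\FNLec$ adds both contraction and exchange:
\begin{smallrules}
  \infer[\ms{C}]{\Omega[\Delta] \vdash C}{\Omega[\Delta \circ \Delta] \vdash C}
  \hspace{4em}
  \infer[\ms{E}]{\Omega[\Delta_1 \circ \Delta_2] \vdash C}
                {\Omega[\Delta_2 \circ \Delta_1] \vdash C}
\end{smallrules}
A \emph{fragment} consists of the provable sequents whose connectives belong to a
given subset of $\{\und,\ovr,\cdot,\wedge,\vee,1\}$.

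\begin{figure}[t]
\begin{smallrules}
  \infer[\ms{id}]{A \vdash A}{}
  \hspace{2em}
  \infer[\ms{cut}]{\Omega[\Delta] \vdash C}{\Delta \vdash A & \Omega[A] \vdash C}
  \hspace{2em}
  \infer[1R]{\langle\rangle \vdash 1}{}
  \hspace{2em}
  \infer[1L]{\Omega[1] \vdash C}{\Omega[\langle\rangle] \vdash C}
  \\[0.75em]
  \infer[\und R]{\Omega \vdash A \und B}{A \circ \Omega \vdash B}
  \hspace{3em}
  \infer[\und L]{\Omega[\Delta \circ (A \und B)] \vdash C}
                {\Delta \vdash A & \Omega[B] \vdash C}
  \\[0.75em]
  \infer[\ovr R]{\Omega \vdash B \ovr A}{\Omega \circ A \vdash B}
  \hspace{3em}
  \infer[\ovr L]{\Omega[(B \ovr A) \circ \Delta] \vdash C}
                {\Delta \vdash A & \Omega[B] \vdash C}
  \\[0.75em]
  \infer[\cdot R]{\Omega \circ \Delta \vdash A \cdot B}
                 {\Omega \vdash A & \Delta \vdash B}
  \hspace{3em}
  \infer[\cdot L]{\Omega[A \cdot B] \vdash C}{\Omega[A \circ B] \vdash C}
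  \\[0.75em]
  \infer[\wedge R]{\Omega \vdash A \wedge B}{\Omega \vdash A & \Omega \vdash B}
  \hspace{3em}
  \infer[\wedge L_i]{\Omega[A_1 \wedge A_2] \vdash C}{\Omega[A_i] \vdash C}
  \\[0.75em]
  \infer[\vee R_i]{\Omega \vdash A_1 \vee A_2}{\Omega \vdash A_i}
  \hspace{3em}
  \infer[\vee L]{\Omega[A \vee B] \vdash C}{\Omega[A] \vdash C & \Omega[B] \vdash C}
\end{smallrules}
\caption{Full Non-associative Lambek Calculus}
\label{fig:fnl}
\end{figure}

By an \emph{algebra} we mean a lattice with binary operations $\cdot,\und,\ovr$
such that
\[
  x \cdot y \le z \iff y \le x \und z \iff x \le z \ovr y,
  \qquad\mbox{and}\qquad x \le x \cdot x .
\]
Given a valuation $\sem{-}$, a sequent $\Omega \vdash C$ is \emph{true} if
$\sem{\Omega} \le \sem{C}$, where $\circ$ is read as product. A routine induction
shows that provable sequents are true under every valuation, provided the algebra
has a unit if the calculus is unital, and is commutative if the calculus has
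exchange. Every algebra satisfies
\begin{equation}
  \label{eq:join}
  (x \vee y) \und z = (x \und z) \wedge (y \und z).
\end{equation}

\subsection{Mobility from Contraction}

Consider a chain of implications $F_i = X_i \und F_{i+1}$. Suppose that every
argument $X_i$ accepted $F_0$. Then $F_0 \circ F_i \vdash F_{i+1}$ would be a form
of weakening: it discards a spare copy of $F_0$ at the price of one argument.
Since contraction supplies the copies, $F_0$ could move to any position in the
chain. Of course $F_0$ cannot be a disjunct of its own subformula $X_i$. We
therefore use a consequence $N_0$ of $F_0$ that does not mention the $X_i$.

\begin{lemma}[One-Way Mobility]
  \label{lem:mobility}
  Let $F_n = N_n$ be a formula, and for $0 \le i < n$ let
  \[
    N_i = K_i \und N_{i+1}, \qquad F_i = X_i \und F_{i+1},
  \]
  where $X_i$ is a disjunction with $K_i$ and $N_0$ among its disjuncts. Then
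  $F_i \vdash N_i$ and $F_0 \vdash F_i$ are provable in $\FNLc$ for all
  $0 \le i \le n$.
\end{lemma}
\begin{proof}
  The first claim is by downward induction on $i$. It is $\ms{id}$ for $i = n$.
  For $i<n$ it follows from $K_i \vdash X_i$ and $F_{i+1} \vdash N_{i+1}$ by
  $\und L$ and $\und R$. The second is by upward induction, starting from
  $\ms{id}$. The step is:
  \begin{tabbing}
    $F_0 \vdash X_i$ \` by $F_0 \vdash N_0$ and $\vee R$\\
    $F_0 \circ F_i \vdash F_{i+1}$ \` by $\und L$\\
    $F_0 \circ F_0 \vdash F_{i+1}$ \` by $\ms{cut}$ with the IH $F_0 \vdash F_i$\\
    $F_0 \vdash F_{i+1}$ \` by $\ms{C}$
  \end{tabbing}
\end{proof}

We call $K_i$ a \emph{key} and $N_i$ a \emph{name}. The lemma has two uses. For
large $n$, the formula $F_0$ offers a choice among all the $F_i$, and so does the
work of a conjunction. For $n=1$ it gives
\[
  (K \vee (K \und D)) \und D \;\vdash\; D ,
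\]
whose proof is the familiar intuitionistic proof of $\neg\neg(K \vee \neg K)$.
The formula on the left suspends $D$, much as a shift does in adjoint logic. We
may release $D$ at any time, but in general we cannot return to the suspension.

\section{Undecidability}
\label{sec:undec}

We first isolate an undecidable problem about write-once tapes. We then translate
each instance into a sequent, construct an algebra for it, and prove the
translation sound and complete.

\subsection{Write-Once Tapes}

Let $\Lambda = \{\lu,\ld,\lt\}$, for \emph{unused}, \emph{done}, and \emph{test}.
A \emph{tape} $[w]$ is a word $w \in \Lambda^*$ taken modulo leading occurrences
of $\lu$, so that $[\lu w] = [w]$. The blank tape is $[\varepsilon]$. A
\emph{referee} is a regular language $L \subseteq \Lambda^*$ such that $w \in L$
iff $\lu w \in L$. The set $\Win(L)$ of winning tapes is defined inductively:
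\begin{smallrules}
  \infer[\ms{accept}]{[w] \in \Win(L)}{w \in L}
  \hspace{3em}
  \infer[\ms{write}]{[w\,\lu\,w'] \in \Win(L)}
    {[w\,\ld\,w'] \in \Win(L) & [w\,\lt\,w'] \in \Win(L)}
\end{smallrules}
Reading $\ms{write}$ upwards, the first premise marks a cell and the second asks
the referee for permission.

\begin{theorem}[Write-Once Tapes]
  \label{thm:tapes}
  Given a finite automaton for a referee $L$, it is $\Sigma^0_1$-hard to decide
  whether $[\varepsilon] \in \Win(L)$.
\end{theorem}
\begin{proof}
  We only use referees whose words contain at most one $\lt$. By rule induction,
  winning tapes then contain at most one $\lt$, and so a tape with one $\lt$ can
  win only by $\ms{accept}$. For words $w,w'$ without $\lt$, call
  $[w\,\lu\,w'] \to [w\,\ld\,w']$ a \emph{legal move} if $w\,\lt\,w' \in L$. It
  follows that $[\varepsilon]$ wins iff some sequence of legal moves leads from
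  it to a tape $[w]$ with $w \in L$.

  A two-counter machine has finitely many transitions $(q,o,q')$, where $q,q'$
  are states and $o$ is one of $\ms{inc}_c$, $\ms{dec}_c$, $\ms{zero}_c$ with
  $c \in \{1,2\}$. The operation $\ms{dec}_c$ requires counter $c$ to be
  positive, and $\ms{zero}_c$ requires it to be zero. It is $\Sigma^0_1$-complete
  to decide whether a state $q_{\ms{halt}}$ is reachable from a state
  $q_{\ms{init}}$ with both counters initially zero~\cite{Minsky67}. We call the
  four operations $\ms{inc}_c$, $\ms{dec}_c$ \emph{updates}.

  Given a machine, take one \emph{track} for each transition and one for each
  update, and number the tracks $0,\dots,r-1$. Number tape positions from the
  right, starting at $0$. The \emph{tape of} a vector $\nu \in \mathbb{N}^r$ has
  $\ld$ at the positions $hr+j$ with $0 \le j < r$ and $0 \le h < \nu_j$, and
  $\lu$ elsewhere. Relative to $\nu$ we define:
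  \begin{itemize}
  \item An update $o$ is \emph{pending} if $\nu_o + \sum_\tau \nu_\tau$ is odd,
    where $\tau$ ranges over the transitions with operation $o$.
  \item A state $q$ is \emph{current} if
    $\iota_q + \sum_{\tau\ \mathrm{enters}\ q} \nu_\tau
    + \sum_{\tau\ \mathrm{leaves}\ q} \nu_\tau$ is odd, where $\iota_q$ is $1$
    for $q = q_{\ms{init}}$ and $0$ otherwise.
  \item The track of an update is \emph{permitted} if that update is pending.
  \item The track of $(q,o,q')$ is \emph{permitted} if no update is pending, $q$
    is current, $\nu_{\ms{inc}_c} \ne \nu_{\ms{dec}_c}$ in case $o = \ms{dec}_c$,
    and $\nu_{\ms{inc}_c} = \nu_{\ms{dec}_c}$ in case $o = \ms{zero}_c$.
  \end{itemize}
  Let $w \in L$ iff, for some $\nu$, either $[w]$ is the tape of $\nu$ and
  $q_{\ms{halt}}$ is current, or $[w]$ results from the tape of $\nu$ by putting
  $\lt$ at position $\nu_j r + j$ for a permitted track $j$.

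  This language is effectively regular. An automaton reads $w$ from the right in
  blocks of $r$ letters, padding the last block with $\lu$. It checks that each
  track has the form $\ld^*\lu^*$ or $\ld^*\lt\,\lu^*$, with at most one $\lt$
  overall. It records the track of this $\lt$, the parity of each $\nu_j$, and
  which pairs of tracks have $\ld$ in the same blocks. This information
  determines membership. So $L$ is a referee, and the legal moves from the tape of
  $\nu$ are exactly the increments of $\nu_j$ for permitted $j$.

  Sequences of legal moves from $\nu = 0$ satisfy the following invariant. The
  transitions whose tracks have been incremented form, in that order, a run of
  the machine. For each update $o$, the number $\nu_o$ counts the transitions
  with operation $o$ in this run, except that the last transition may not have
  been counted yet. Indeed, assume the invariant. Then the last state of the run
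  is the only current state. If the last transition has an uncounted update, this
  update is the only pending one, and the only legal move counts it. Otherwise
  nothing is pending, counter $c$ has value
  $\nu_{\ms{inc}_c} - \nu_{\ms{dec}_c}$, and the permitted tracks are exactly
  those of the enabled transitions. This shows both that the invariant is
  preserved and that every run arises. Hence $[\varepsilon]$ wins iff
  $q_{\ms{halt}}$ is reachable.
\end{proof}

\subsection{From Tapes to Sequents}
\label{sec:encoding}

Fix a referee $L$. Take the product of its minimal complete deterministic
automaton with the automaton that counts $\lt$ modulo $2$. Write $\delta(w)$ for
the state reached on reading $w$ from left to right. Then
\begin{equation}
  \label{eq:delta}
  \delta(\lu w) = \delta(w)
  \qquad\mbox{and}\qquad
  \delta(w\,\ld\,w') \ne \delta(w\,\lt\,w').
\end{equation}
List all pairs of a state and a letter, without repetition, as $(s_k,a_k)$ for
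$0 \le k < m$, with $s_0 = \delta(\varepsilon)$ and $a_0 = \lu$. Let $s_k^+$ be
the successor of $s_k$ under $a_k$, so $s_0^+ = s_0$.

We lay out the transition table along a chain of length $n = 3m-1$. Position $3k$
reads the letter $a_k$, position $3k+1$ reads the state $s_k$, and position
$3k+2$ stands for the result $s_k^+$. A \emph{label} is an element of
$\Lambda \cup \{0,\dots,n\}$. The labels that represent a state $s$ are
\[
  R(s) = \{\, 3k+2 \mid s_k^+ = s \,\} \cup \{\, 1 \mid s = s_0 \,\}.
\]
These sets are pairwise disjoint. The extra label $1$ lets a blank cell stand for
the initial state. The labels accepted at the positions $i<n$ are
\[
  S_{3k} = \{0, a_k\}, \qquad
  S_{3k+1} = \{0\} \cup R(s_k), \qquad
  S_{3k+2} = \{0\}.
\]

Let $p$ be a variable, $P_0 = p$, and $P_{j+1} = p \und P_j$. Fix a bijection
$\kappa$ from the labels to $\{2,\dots,n+5\}$. The key of a label $\sigma$ is
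$K_\sigma = P_{\kappa(\sigma)}$. Names and chains are as follows, where $i<n$:
\[
  \begin{array}{l@{\qquad}l}
    N_\ld = K_\ld \und p, \quad N_\lt = K_\lt \und p, & D = N_\ld \vee N_\lt, \\[0.3em]
    N_\lu = K_\lu \und D, & U = (K_\lu \vee N_\lu) \und D, \\[0.3em]
    N_n = K_n \und p, & F_n = N_n, \\[0.3em]
    N_i = K_i \und N_{i+1}, &
    F_i = \bigl(K_i \vee \bigvee_{\sigma \in S_i} N_\sigma\bigr) \und F_{i+1}.
  \end{array}
\]
There is no circularity, because the names do not mention $U$ or any $F_i$ with
$i<n$. Let $\Acc$ be the disjunction of $p$ and all $N_\sigma$ such that
$\sigma \in R(s)$ for an accepting state $s$. (The disjunct $p$ only keeps the
disjunction nonempty.) The \emph{sequent of $L$} is
\[
  U \circ F_0 \;\vdash\; \Acc .
\]
It is computable from an automaton for $L$ and contains only $p$, $\und$, and
$\vee$.

Since $0 \in S_i$ for all $i<n$, Lemma~\ref{lem:mobility} applies to both chains.
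Together with $\vee R$ and $\und L$ it gives
\begin{equation}
  \label{eq:facts}
  \begin{array}{c}
  U \vdash N_\lu, \qquad U \vdash D, \qquad F_i \vdash N_i, \qquad F_0 \vdash F_i, \\[0.3em]
  N_\sigma \circ F_i \vdash F_{i+1} \quad (i<n,\ \sigma \in S_i).
  \end{array}
\end{equation}

A letter $a$ is represented by a cell $\Delta_a$, and a word $w$ by a left-nested
context $\Omega_w$:
\[
  \begin{array}{c}
  \Delta_\lu = U \circ F_0, \qquad \Delta_\ld = N_\ld \circ F_0, \qquad
  \Delta_\lt = N_\lt \circ F_0, \\[0.3em]
  \Omega_\varepsilon = \Delta_\lu, \qquad \Omega_{wa} = \Omega_w \circ \Delta_a .
  \end{array}
\]
For example,
$\Omega_{\ld\lu} = (\Delta_\lu \circ \Delta_\ld) \circ \Delta_\lu$. Duplicating
the leftmost cell turns $\Omega_w$ into $\Omega_{\lu w}$. In this way the blank
cell moves down the tree and leaves a copy of the transition table at every
position it passes.

\begin{lemma}[Evaluation]
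  \label{lem:eval}
  For every word $w$ there is $\sigma \in R(\delta(w))$ such that
  $\Omega_w \vdash N_\sigma$ is provable in $\FNLc$.
\end{lemma}
\begin{proof}
  For each $k$, the left leaf of $\Delta_{a_k}$ entails $N_{a_k}$ and the right
  leaf entails $F_{3k}$. By \eqref{eq:facts} and $\ms{cut}$ we obtain
  $\Delta_{a_k} \vdash F_{3k+1}$. We continue by induction on $w$.
  \begin{description}
  \item[Case:] $w = \varepsilon$. We have $\Delta_\lu \vdash F_1$,
    $F_1 \vdash N_1$, and $1 \in R(s_0)$.
  \item[Case:] $w = w'a$. Choose $k$ with $(s_k,a_k) = (\delta(w'),a)$, so that
    $3k+2 \in R(\delta(w))$.
    \begin{tabbing}
      $\Omega_{w'} \vdash N_\sigma$ for some $\sigma \in R(s_k) \subseteq S_{3k+1}$ \` by IH\\
      $\Omega_{w'} \circ \Delta_a \vdash F_{3k+2}$
        \` by $\Delta_a \vdash F_{3k+1}$, \eqref{eq:facts}, and $\ms{cut}$\\
      $\Omega_w \vdash N_{3k+2}$ \` by \eqref{eq:facts} and $\ms{cut}$
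    \end{tabbing}
  \end{description}
\end{proof}

\subsection{An Algebra of Tapes}
\label{sec:model}

A proof may duplicate any subtree and, with exchange, apply functions from either
side. We exclude unintended proofs all at once by constructing a commutative
algebra of closed sets, in the manner of phase
semantics~\cite{Girard87,Galatos13}. The underlying set $G$ consists of the
following distinct elements:
\[
  \ok,\ \no, \qquad g_0,\dots,g_{n+5}, \qquad \lu,\ \ld,\ \lt, \qquad f, \qquad
  c_\ld,\ c_\lt, \qquad \mbox{all tapes } [w].
\]
We put $c_\lu = [\varepsilon]$ and call $c_\lu,c_\ld,c_\lt$ the \emph{cells}. Thus
$c_\lu$ is the only element that is both a cell and a tape. Each element has a
set of labels:
\[
  \begin{array}{lcl@{\qquad}l}
    \lab(a) & = & \{a\} & (a \in \Lambda) \\
    \lab(f) & = & \{0,\dots,n\} \\
    \lab(c_a) & = & \{3k+1 \mid a_k = a\} & (a \in \{\ld,\lt\}) \\
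    \lab(c_\lu) & = & \{3k+1 \mid a_k = \lu\} \cup \{2\} \\
    \lab([wa]) & = & \{3k+2\} & (wa \notin \lu^*,\ (s_k,a_k) = (\delta(w),a)).
  \end{array}
\]
The last clause is well defined by \eqref{eq:delta}. The remaining elements have
no labels. Directly from the definitions, for every state $s$,
\begin{equation}
  \label{eq:states}
  \mbox{if } \lab(x) \cap R(s) \ne \emptyset, \mbox{ then } x = f
  \mbox{ or } x = [w] \mbox{ with } \delta(w) = s.
\end{equation}

We define a commutative product on $G$ by the following clauses and their mirror
images, where $a \in \Lambda$. All other products are $\no$.
\[
  \begin{array}{l@{\qquad\quad}l}
    \ok \cdot x = \ok & \lu \cdot \lu = \lu, \quad f \cdot f = f \\
    g_1 \cdot x = x & a \cdot f = c_a \\
    g_0 \cdot g_j = g_{j-1} \quad (j \ge 2) & [w] \cdot c_a = [wa] \\
    g_{\kappa(\sigma)} \cdot x = \ok \quad (\sigma \in \lab(x)) &
    f \cdot x = \ok \quad (x \mbox{ a cell or a tape})
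  \end{array}
\]
The clauses agree where they overlap. Note that
$c_\lu \cdot c_\lu = [\lu] = c_\lu$, and that
\begin{equation}
  \label{eq:square}
  x \cdot x \in \{x, \no\} \quad\mbox{for every } x \in G .
\end{equation}

The rule $\ms{write}$ is reflected by three kinds of \emph{covers}
$x \cov (y,z)$:
\[
  \lu \cov (\ld,\lt), \qquad
  c_\lu \cov (c_\ld,c_\lt), \qquad
  [w\,\lu\,w'] \cov ([w\,\ld\,w'],[w\,\lt\,w']).
\]
In a cover, $y$ and $z$ have no label in common. This is immediate for the first
two kinds. For the third, the only label of $y$ lies in $R(\delta(w\,\ld\,w'))$
and that of $z$ lies in $R(\delta(w\,\lt\,w'))$, and these sets are disjoint by
\eqref{eq:delta}.

A set $X \subseteq G$ is \emph{closed} if
\begin{enumerate}
\item $\ok \in X$;
\item $\no \in X$ implies $X = G$;
\item $x \cov (y,z)$ and $y,z \in X$ imply $x \in X$.
\end{enumerate}
Intersections of closed sets are closed, so every set $X$ has a closure $\cl(X)$.

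\begin{lemma}[Stability]
  \label{lem:stable}
  If $X$ is closed and $h \in G$, then $X_h = \{x \mid h \cdot x \in X\}$ is closed.
\end{lemma}
\begin{proof}
  If $X = G$ or $h = \ok$ then $X_h = G$, and if $h = g_1$ then $X_h = X$. Assume
  none of these. Then $\ok \in X_h$, and $\no \notin X_h$ because
  $h \cdot \no = \no \notin X$. Let $x \cov (y,z)$ with $y,z \in X_h$. Neither
  $h \cdot y$ nor $h \cdot z$ is $\no$. As $y$ and $z$ share no label, $h$ is not
  of the form $g_{\kappa(\sigma)}$. We read off the remaining possibilities from
  the product.
  \begin{description}
  \item[Case:] $\lu \cov (\ld,\lt)$. Then $h = f$, and multiplying by $h$ gives
    the cover $c_\lu \cov (c_\ld,c_\lt)$.
  \item[Case:] $c_\lu \cov (c_\ld,c_\lt)$. Either $h = f$ and $h \cdot x = \ok$,
    or $h = [w]$ and multiplying gives the cover $[w\lu] \cov ([w\ld],[w\lt])$.
  \item[Case:] $[w\,\lu\,w'] \cov ([w\,\ld\,w'],[w\,\lt\,w'])$. Here $y$ and $z$
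    are not cells. Either $h = f$ and $h \cdot x = \ok$, or $h = c_a$ and
    multiplying gives the same cover with $w'a$ in place of $w'$.
  \end{description}
  In every case $h \cdot x \in X$.
\end{proof}

\begin{lemma}[Closed Sets Form an Algebra]
  \label{lem:algebra}
  The closed sets form a commutative algebra $\mathbf{A}_L$ with unit
  $\{g_1,\ok\}$ under the operations
  \[
    \begin{array}{c}
    X \wedge Y = X \cap Y, \qquad X \vee Y = \cl(X \cup Y), \\[0.3em]
    X \cdot Y = \cl\{x \cdot y \mid x \in X,\ y \in Y\}, \qquad
    X \und Y = Y \ovr X = \bigcap_{h \in X} Y_h .
    \end{array}
  \]
\end{lemma}
\begin{proof}
  The set $X \und Y$ is closed by Lemma~\ref{lem:stable}. For closed $Z$, each of
  $X \cdot Y \subseteq Z$, $Y \subseteq X \und Z$, and $X \subseteq Z \ovr Y$ says
  that $x \cdot y \in Z$ for all $x \in X$ and $y \in Y$. Commutativity and the
  unit law follow from the product on $G$. Finally, let $x \in X$. By
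  \eqref{eq:square}, the closed set $X \cdot X$ contains $x$ or $\no$, and in the
  second case it is all of $G$. Hence $X \subseteq X \cdot X$.
\end{proof}

We interpret formulas in $\mathbf{A}_L$ by $\sem{p} = \{g_0,\ok\}$. For a label
$\sigma$ let
\[
  Y^\sigma = \{x \in G \mid \sigma \in \lab(x)\} \cup \{\ok\}.
\]

\begin{lemma}[Names]
  \label{lem:names}
  $\sem{K_\sigma} = \{g_{\kappa(\sigma)},\ok\}$ and $\sem{N_\sigma} = Y^\sigma$ for
  every label $\sigma$, and $\sem{D} = \{\lu,\ld,\lt,\ok\}$.
\end{lemma}
\begin{proof}
  For $j < n+5$ we have $g_0 \cdot x \in \{g_j,\ok\}$ iff
  $x \in \{g_{j+1},\ok\}$. By induction $\sem{P_j} = \{g_j,\ok\}$ for
  $j \le n+5$, which gives the first claim.

  The product $g_{\kappa(\sigma)} \cdot x$ is $\ok$ if $x \in Y^\sigma$.
  Otherwise it is $\no$, $g_{\kappa(\sigma)}$, or $g_{\kappa(\sigma)-1}$. Since
  $\kappa(\sigma) \ge 2$, it follows that $\sem{K_\sigma \und B} = Y^\sigma$
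  whenever $\sem{B}$ contains none of $\no,g_1,\dots,g_{n+5}$. Taking $B = p$
  settles $N_\ld$, $N_\lt$, and $N_n$. Hence
  $\sem{D} = \cl\{\ld,\lt\} = \{\lu,\ld,\lt,\ok\}$, and $B = D$ settles $N_\lu$.
  Taking $B = N_{i+1}$ settles $N_i$ by downward induction.
\end{proof}

\begin{lemma}[Chains]
  \label{lem:chains}
  $\lu \in \sem{U}$ and $f \in \sem{F_0}$.
\end{lemma}
\begin{proof}
  We use \eqref{eq:join} and Lemma~\ref{lem:names} throughout. The first claim
  holds because $g_{\kappa(\lu)} \cdot \lu = \ok$ and $\lu \cdot \lu = \lu$ belong
  to $\sem{D}$.

  For the second we prove $Y^i \subseteq \sem{F_i}$ by downward induction. For
  $i = n$ the two sets are equal. Let $i<n$ and $y \in Y^i$. Then
  $g_{\kappa(i)} \cdot y = \ok$. It therefore suffices to show
  $x \cdot y \in Y^{i+1}$ for all $\sigma \in S_i$ and $x \in Y^\sigma$. We may
  assume that neither $x$ nor $y$ is $\ok$.
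  \begin{description}
  \item[Case:] $\sigma = 0$. Then $x = f$, and $y$ is $f$, a cell, or a tape. The
    product is $f$ or $\ok$, and both belong to $Y^{i+1}$.
  \item[Case:] $i = 3k$ and $\sigma = a_k$. Then $x = a_k$ and $y = f$. The
    product $c_{a_k}$ has label $3k+1$.
  \item[Case:] $i = 3k+1$ and $\sigma \in R(s_k)$. Then $y$ is $f$ or $c_{a_k}$.
    By \eqref{eq:states}, $x$ is $f$ or a tape $[w]$ with $\delta(w) = s_k$. If
    either factor is $f$, the product is $f$ or $\ok$. Otherwise it is $[wa_k]$,
    which has label $3k+2$. This includes the case $wa_k \in \lu^*$, where $k = 0$
    and the product is $c_\lu$.
  \end{description}
  Since $f \in Y^0$, we conclude $f \in \sem{F_0}$.
\end{proof}

\subsection{Proof of Correctness}

\begin{theorem}[Soundness]
  \label{thm:sound}
  If the sequent of $L$ is true in $\mathbf{A}_L$ under the valuation above, then
  $[\varepsilon] \in \Win(L)$.
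\end{theorem}
\begin{proof}
  Let $W = \Win(L) \cup \{\ok, f, g_0\}$. If $x \cov (y,z)$ and $y,z \in W$, then
  the cover is of the third kind, and $x \in W$ by $\ms{write}$. So $W$ is closed.
  \begin{tabbing}
    $Y^\sigma \subseteq W$ for $\sigma \in R(s)$ with $s$ accepting
      \` by \eqref{eq:states} and $\ms{accept}$\\
    $\sem{\Acc} \subseteq W$ \` by Lemma~\ref{lem:names}, since $\sem{p} \subseteq W$ and $W$ is closed\\
    $[\varepsilon] = \lu \cdot f \in \sem{U \circ F_0}$ \` by Lemma~\ref{lem:chains}\\
    $[\varepsilon] \in W$ \` since the sequent is true
  \end{tabbing}
  As $[\varepsilon]$ is a tape, it belongs to $\Win(L)$.
\end{proof}

\begin{theorem}[Completeness]
  \label{thm:complete}
  If $[\varepsilon] \in \Win(L)$, then the sequent of $L$ has a proof in
  non-unital $\FNLc$ that uses no connectives other than $\und$ and $\vee$.
\end{theorem}
\begin{proof}
  We show by induction on the derivation of a winning tape that
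  $\Omega_v \vdash \Acc$ for \emph{every} word $v$ representing that tape.
  \begin{description}
  \item[Case:] $\ms{accept}$. Since $L$ is a referee, $v \in L$, so $\delta(v)$ is
    accepting. Apply Lemma~\ref{lem:eval} and $\vee R$.
  \item[Case:] $\ms{write}$, with conclusion $[w\,\lu\,w'] = [v]$. After prefixing
    $w$ with enough copies of $\lu$, which changes none of the three tapes, we
    have $w\,\lu\,w' = \lu^j v$ for some $j \ge 0$. Write
    $\Omega_{w\lu w'} = \Omega[U]$, displaying the left leaf of the cell for the
    indicated $\lu$. Then $\Omega[N_\ld] = \Omega_{w\ld w'}$ and
    $\Omega[N_\lt] = \Omega_{w\lt w'}$.
    \begin{tabbing}
      $\Omega[N_\ld] \vdash \Acc$ and $\Omega[N_\lt] \vdash \Acc$ \` by IH\\
      $\Omega[D] \vdash \Acc$ \` by $\vee L$\\
      $\Omega_{\lu^j v} \vdash \Acc$ \` by $\ms{cut}$ with $U \vdash D$\\
      $\Omega_v \vdash \Acc$ \` by $j$ uses of $\ms{C}$ on the leftmost cell
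    \end{tabbing}
  \end{description}
  For $v = \varepsilon$ this is the sequent of $L$. All derivations involved,
  including those of Lemmas~\ref{lem:mobility} and~\ref{lem:eval}, have nonempty
  contexts and use only $\und$ and $\vee$.
\end{proof}

We can now prove Tanaka's conjecture.

\begin{theorem}[Undecidability]
  \label{thm:main}
  Provability in $\FNLc$ and in $\FNLec$, unital or not, is
  $\Sigma^0_1$-complete. This holds already for sequents built from one variable,
  $\und$, and $\vee$.
\end{theorem}
\begin{proof}
  Provability is recursively enumerable. If $[\varepsilon] \in \Win(L)$, the
  sequent of $L$ is provable in all four calculi by \autoref{thm:complete}. If it
  is provable in one of them, it is true in the commutative unital algebra
  $\mathbf{A}_L$, and $[\varepsilon] \in \Win(L)$ by \autoref{thm:sound}. Hardness
  follows from \autoref{thm:tapes}.
\end{proof}

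\section{Decidable Fragments}
\label{sec:fragments}

Neither connective in \autoref{thm:main} can be dropped. The two arguments below
adapt known methods: filtration for residuated
groupoids~\cite{Farulewski08,Buszkowski09}, and the use of a well-quasi-order on
trees in the presence of weakening~\cite{Blok05}. Throughout this section,
$\vdash$ denotes provability in a fixed one of the four calculi. Given a sequent
$\Omega_0 \vdash C_0$, let $\Phi$ be its set of subformulas, together with $1$ in
the unital case.

\begin{lemma}[Without Disjunction]
  \label{lem:nojoin}
  Provability of sequents without $\vee$ is decidable.
\end{lemma}
\begin{proof}
  Let $H$ be a poset with a monotone product such that $x \le x \cdot x$. Its
  downsets form an algebra, where $X \cdot Y$ is the downset generated by the
  pointwise products. This algebra is commutative or unital if $H$ is. We show
  that an unprovable sequent is false in such an algebra, of the kind required by
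  the calculus, with $|H| \le 2^{|\Phi|}$. There are finitely many of these to
  check.

  Put $\thy(\Omega) = \{A \in \Phi \mid \Omega \vdash A\}$. Let $H$ consist of
  $\emptyset$ and all sets $\thy(\Omega)$, with $x \le y$ iff $x \supseteq y$.
  Each nonempty $x \in H$ equals $\thy(\bigwedge x)$, and each $A \in \Phi$ is
  interderivable with $\bigwedge \thy(A)$. Define
  $x \cdot y = \thy(\bigwedge x \circ \bigwedge y)$ if $x$ and $y$ are nonempty,
  and $x \cdot y = \emptyset$ otherwise. This product is monotone by $\ms{cut}$
  and satisfies $x \le x \cdot x$ by $\ms{C}$. It is commutative in the presence
  of $\ms{E}$, and has unit $\thy(1)$ in the unital case.

  Interpret each variable $p$ by $\{x \mid p \in x\}$. By induction on
  $A \in \Phi$, the set $\sem{A}$ is $\{x \mid A \in x\}$, which is the downset
  generated by $\thy(A)$. The cases of $1$ and $\wedge$ are immediate, and the
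  product case follows from $\thy(A) \cdot \thy(B) = \thy(A \cdot B)$. For
  implication,
  \[
    \textstyle
    x \in \sem{A \und B} \iff B \in \thy(A) \cdot x
    \iff x \ne \emptyset \mbox{ and } A \circ \bigwedge x \vdash B,
  \]
  and the last condition is equivalent to $A \und B \in x$. The case of $\ovr$ is
  symmetric.

  Evaluate $\Omega_0$ in $H$, with $\thy(A)$ at each leaf $A$. The result $x$
  belongs to $\sem{\Omega_0}$, and $x \subseteq \thy(\Omega_0)$ by induction on
  $\Omega_0$. If the sequent is unprovable, then $C_0 \notin x$, so
  $x \notin \sem{C_0}$.
\end{proof}

The second lemma uses two published results. In unital $\FNLc$ and $\FNLec$, every
provable sequent has a cut-free proof~\cite{Galatos10,Galatos13}. Next, write
$\Omega \preceq \Omega'$ if $\Omega$ results from $\Omega'$ by replacing some
leaves with $\langle\rangle$. By Kruskal's theorem~\cite{Kruskal60}, every set of
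contexts over the finite set $\Phi$ has finitely many $\preceq$-minimal elements.

\begin{lemma}[Without Implications]
  \label{lem:noimp}
  Provability of sequents without $\und$ and $\ovr$ is decidable.
\end{lemma}
\begin{proof}
  In a cut-free proof without implications or $1$, no context is empty, by
  induction on the proof. So the non-unital case reduces to the unital one, which
  we now assume.

  Call $A$ \emph{rigid} if $A \vdash 1$ is unprovable, and let $\rho(\Omega)$ be
  the number of rigid leaves of $\Omega$. Formulas that are not rigid admit
  weakening, by $1L$ and $\ms{cut}$. For $C \in \Phi$, let $T_C$ be the set of
  contexts $\Omega$ over $\Phi$ with $\Omega \vdash C$, and let $\|C\|$ count the
  occurrences of variables and $1$ in $C$.

  We claim that $\rho(\Omega) \le \|C\|$ for $\Omega \in T_C$, by induction on a
  cut-free proof. Identity and the right rules are immediate. Every left or
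  structural rule has a premise with at least as many rigid leaves as its
  conclusion. For the left rules this is because $1$ is not rigid, a rigid
  $A \cdot B$ or $A \vee B$ has a rigid component, and both components of a rigid
  $A \wedge B$ are rigid.

  Apply Kruskal's theorem to the members of $T_C$ with each of the finitely many
  values of $\rho$. By weakening, $T_C$ is a finite union of sets
  \[
    \{\, \Omega' \mid \Omega \preceq \Omega',\ \rho(\Omega') = \rho(\Omega) \,\}.
  \]
  A finite tree automaton recognizes such a set by counting rigid leaves up to
  $\rho(\Omega)+1$ and recording which subtrees of $\Omega$ embed in its input.
  Hence the whole family $(T_C)_{C \in \Phi}$ is recognized by one homomorphism
  from contexts onto a finite groupoid with unit.

  By cut elimination, $(T_C)$ is the least family closed under the cut-free rules
  restricted to $\Phi$. So $\Omega_0 \vdash C_0$ is unprovable iff it is omitted
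  by some closed family that is recognized by a finite groupoid. Closure of such
  a family is decidable: in a rule, each context variable takes finitely many
  values, and each $\Omega[-]$ acts as an element of the finite monoid generated
  by left and right multiplications. Thus both provability and unprovability are
  recursively enumerable.
\end{proof}

\begin{theorem}[Classification of Fragments]
  \label{thm:fragments}
  A fragment of $\FNLc$ or $\FNLec$ is undecidable if and only if it contains
  $\vee$ and at least one of $\und$ and $\ovr$.
\end{theorem}
\begin{proof}
  By \autoref{thm:main}, its mirror image for $\ovr$, and
  Lemmas~\ref{lem:nojoin} and~\ref{lem:noimp}.
\end{proof}

\section{Extending to Classical Logics}
\label{sec:classical}

Call a commutative algebra with unit \emph{classical} if it has a least and a
greatest element, and an element $0$ such that $(x \und 0) \und 0 = x$ for all
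$x$. These are the models of $\FNLec$ with additive constants and an involutive
negation. The following construction is due to Meyer~\cite{Meyer73} in the
associative case (see also~\cite{Galatos04}). We check that it does not need
associativity.

\begin{lemma}[Reflection]
  \label{lem:reflect}
  Every commutative algebra $\mathbf{A}$ with unit embeds into a classical one.
\end{lemma}
\begin{proof}
  Let $A' = \{a' \mid a \in A\}$ be a disjoint copy of $A$ with the reverse order,
  and take the lattice $\{\bot\} < A < A' < \{\top\}$. Let $\neg$ exchange $a$ with
  $a'$ and $\bot$ with $\top$. Extend the product of $\mathbf{A}$ commutatively by
  \[
    a \cdot b' = (a \und b)', \qquad a' \cdot b' = \top, \qquad
    \bot \cdot x = \bot, \qquad \top \cdot x = \top \quad (x \ne \bot).
  \]
  The unit is still $1$, and $x \le x \cdot x$ still holds. By inspection,
  $x \cdot y \le \neg z$ holds exactly in three cases: one of $x,y,z$ is $\bot$;
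  all three lie in $A$; or they are $a,b,c'$ in some order, with $a,b,c \in A$ and
  $a \cdot b \le c$. This condition is symmetric in $x,y,z$. Hence
  $x \cdot y \le z$ iff $x \cdot \neg z \le \neg y$ iff
  $y \le \neg(x \cdot \neg z)$. So the product has the residual
  $\neg(x \cdot \neg z)$, which agrees with $x \und z$ on $A$. Finally, $0 = 1'$
  gives $x \und 0 = \neg x$.
\end{proof}

\begin{theorem}[An Interval of Undecidable Logics]
  \label{thm:interval}
  Let $\mathcal{L}$ be a set of sequents in a language that includes $\und$ and
  $\vee$. Suppose that, among the sequents built from $p$, $\und$, and $\vee$,
  \begin{enumerate}
  \item those provable in non-unital $\FNLc$ belong to $\mathcal{L}$, and
  \item those in $\mathcal{L}$ are true in all classical algebras under all
    valuations.
  \end{enumerate}
  Then membership in $\mathcal{L}$ is $\Sigma^0_1$-hard.
\end{theorem}
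\begin{proof}
  If $[\varepsilon] \in \Win(L)$, the sequent of $L$ belongs to $\mathcal{L}$ by
  \autoref{thm:complete}. Otherwise it is false in $\mathbf{A}_L$ by
  \autoref{thm:sound}, hence false in a classical algebra by
  Lemma~\ref{lem:reflect}, and so it is not in $\mathcal{L}$. Now apply
  \autoref{thm:tapes}.
\end{proof}

In particular, the involutive and the cyclic involutive extensions of $\FNLc$ are
undecidable, with or without exchange and with or without the constants.

\section{Discussion and Further Related Work}
\label{sec:discussion}

The nearest predecessors of our result are Chvalovsk\'y's theorem on derivability
from axioms~\cite{Chvalovsky15} and the theorem of Chvalovsk\'y and
Hor\v{c}\'{\i}k on $\mathbf{FL_c}$~\cite{CH16}. Letting one premise of an additive
rule continue a computation while the other tests it goes back to Lincoln et
al.~\cite{Lincoln92}. Chvalovsk\'y uses such branching to coordinate distant parts
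of a non-associative term. Chvalovsk\'y and Hor\v{c}\'{\i}k use it to check regular
side conditions, and they use contraction to replicate a conjunction of rewrite
rules. Our rule $\ms{write}$ and the copies of $F_0$ follow these ideas. The first
of these two results relies on axioms, and the second relies on associativity and
fails with exchange. The write-once tape avoids axioms and associativity because
it never has to be rebracketed, and it survives exchange because its order is
recorded by depth. Lemma~\ref{lem:mobility} then removes the need for conjunction.

Roshal and Pfenning~\cite{Roshal26} use the derivation of directional mobility to
restrict weakening, and so to make proof checking terminate. Here a similar
combination of copying and discarding gives a lower bound for provability. The
other essential ingredient is the failure of distributivity. In $\mathbf{A}_L$ we
have $Y^\lu \subseteq Y^\ld \vee Y^\lt$, although $Y^\lu$ meets each of $Y^\ld$
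and $Y^\lt$ only in the bottom element $\{\ok\}$. This is what allows a test to
tell an unused cell from a written one.

Two questions remain for future work. We have not determined the complexity of the
decidable fragments, and the proof of Lemma~\ref{lem:noimp} gives no explicit
bound in the presence of $1$. It would also be interesting to know which weaker
forms of contraction, such as $x \cdot x \le (x \cdot x) \cdot x$, already make
$\FNL$ undecidable.

\end{document}
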